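\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\Cg}{\mathcal{C}}

\begin{document}
\title{Capacity Region for Generic\\ Distributed Linear Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the generic capacity region of distributed linear computation. In this problem $K$ users observe linear functions of common data over a large finite field, and a server must recover another linear function from their messages. The number of users and all dimensions are arbitrary. For general $K$, previous work found the minimum total rate when all observations and the demand have the same dimension. We show that the whole region is a slice of a polyhedron given by the Littlewood--Richardson rule. It is achieved with zero error, on a single instance of the data, with one message per user. The converse allows long blocks, vanishing error, shared randomness and any number of rounds of interaction, so generically none of these helps. We obtain the minimum total rate for all dimensions as a fractional knapsack problem, and in closed form when no observation is too large. The cut-set bound is shown to be achievable to within a factor of two in every rate, and the factor two is best possible. Finally, we extend the characterization to independent users and any number of servers with linear side information.
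\end{abstract}

\section{Introduction}
A server that wants a function of distributed data can often obtain it with much less communication than the data itself would require. The basic example is the modulo-two sum of K\"orner and Marton \cite{KM}. This work concerns the case in which the observations and the desired function are all linear in a uniform data vector. The case includes the evaluation of a linear query on coded storage, and in particular the exact repair of a storage node. Although the model is linear, the best codes need not be linear over the field of the data, so a converse has to cover arbitrary encoders.

The savings come from interference alignment \cite{MMK,JS}. Each user leaves part of its observation unresolved, and these parts are chosen to overlap in the equations available to the server. The monomial construction of Cadambe and Jafar \cite{CJ}, and its counterpart for fixed real coefficients \cite{MOMK}, produce many approximate overlaps at once. In storage, such constructions achieve the cut-set bound for exact repair \cite{CJMRS}. For the related broadcast problem, with one sender and many receivers, Yao and Jafar \cite{YJ} study the capacity for generic coefficients and symmetric dimensions.

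The closest work is by Sun. In \cite{SunFour} he finds the capacity region for two users. He also shows that for three users the capacity can depend on a cross-ratio, so that the dimensions of subspaces do not determine it. In \cite{SunGeneric} he therefore draws the coefficients at random from a large field. He determines the minimum total rate for any number of users, assuming that every observation and the demand have one common dimension. His scheme, asymptotic set alignment, confines the unresolved differences to a small set. His analysis rests on the fact that a generic symmetric configuration is either balanced or a direct sum of two balanced ones.

\subsection{The Distributed Linear Computation Problem}
The data vector $w$ is uniform on $\F^\mu$, independently across instances. User $k\in\{1,\dots,K\}$ observes $z_k$ and the server wants $y$, where
\[
z_k=\mathbf H_kw\in\F^{\nu_k},\qquad y=\mathbf Dw\in\F^{\delta}.
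\]
The matrices are fixed and known to everyone. We write $z=(z_1,\dots,z_K)=\mathbf Hw$ and
\[
\nu=\nu_1+\dots+\nu_K,\qquad \kappa=\nu-\mu+\delta .
\]
Throughout, $\nu_k\ge1$ and $\nu\ge\mu\ge\delta\ge1$. (If $\nu<\mu$, the observations do not determine a generic demand.) An instance is \emph{regular} if $\mathbf H$ has rank $\mu$ and $\mathbf D$ has rank $\delta$.

An \emph{interactive code} for $n$ instances consists of messages $M_1,M_2,\dots,M_t$, sent in a fixed order. Each message is a function of its sender's $n$ observations, the earlier messages, and a shared random variable $\omega$ that is independent of the data. The server estimates $y^n$ from the transcript $\Pi=(\omega,M_1,\dots,M_t)$. The code has rates $R=(R_1,\dots,R_K)$ if the product of the alphabet sizes of user $k$'s messages is at most $q^{nR_k}$. A code is \emph{simultaneous} if each user sends one message, which depends only on its own observations. We consider three regions,
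\[
\Cg_0\subseteq\Cg\subseteq\Cg_{\rm int}.
\]
The capacity region $\Cg$ is the closure of the set of rates of simultaneous codes whose error probability vanishes as $n\to\infty$. The region $\Cg_{\rm int}$ is defined in the same way with interactive codes. The region $\Cg_0$ consists of the rates of simultaneous codes with $n=1$ and no errors.

As in \cite{SunGeneric}, a \emph{generic instance} has independent uniform entries in $\mathbf H$ and $\mathbf D$. The dimensions stay fixed while $q\to\infty$ through arbitrary prime powers. Such an instance is regular with probability $1-O(1/q)$.

The results above leave several questions. What is the generic capacity when the dimensions differ? Which tradeoffs among the individual rates are possible? Can interaction reduce the rates? How far can the answer be from the cut-set bound? We answer all four.

\subsection{Overview of Results}
A \emph{type} is an integer vector $(r;\rho)=(r_1,\dots,r_K;\rho)$ with $0\le r_k\le\nu_k$ and $0\le\rho\le\kappa$. It describes a choice of $r_k$ linear symbols from each user $k$ that supports $\rho$ independent linear relations with the demand. Let $\sigma_k$ be the Schubert class, on the Grassmannian of $\rho$-planes in $\kappa$-space, of the rectangle with
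\[
(\rho-r_k)^+\ \text{rows}\qquad\text{and}\qquad(\min(\nu_k,\kappa)-r_k)^+\ \text{columns}.
\]
An empty rectangle gives $\sigma_k=1$, and a rectangle that does not fit in $\rho\times(\kappa-\rho)$ gives $\sigma_k=0$. The type is \emph{admissible} if $\sigma_1\cdots\sigma_K\neq0$. The Littlewood--Richardson rule decides this from the dimensions alone. Define the polyhedron
\[
\Rg^\star=\{R:\ R_k\ge\E r_k\ \text{for all }k\ \text{ and }\ \E\rho\ge\delta,\ \text{for some random admissible type }(r;\rho)\}.
\]

\begin{theorem}\label{thm:main}
Fix any dimensions and any $\epsilon>0$. With probability tending to one as $q\to\infty$, a generic instance satisfies
\[
\Rg^\star+\epsilon\mathbf 1\ \subseteq\ \Cg_0\ \subseteq\ \Cg\ \subseteq\ \Cg_{\rm int}\ \subseteq\ \Rg^\star .
\]
\end{theorem}

The requirement $\rho\ge\delta$ is imposed only on average. Time sharing cannot accomplish this, since a type with $\rho<\delta$ does not deliver the demand. The scheme instead superimposes many thin layers, of different types, inside one field symbol.

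Theorems \ref{thm:sum} and \ref{thm:closed} evaluate the minimum total rate. It equals $\delta\nu/\kappa$ whenever $\nu\max_k\nu_k\le\kappa(\mu-\delta)$. Theorem \ref{thm:cut} shows that $\Rg^\star$ is within a factor of two of the cut-set region. Theorem \ref{thm:many} treats several servers.

From \cite{SunGeneric} we take the formulation through linear relations, the decoding criterion of set alignment, and the plan of comparing the residual entropy of the data with that of the observations. We carry out both steps for an arbitrary configuration of subspaces and arbitrary weights on the users. No decomposition into balanced parts is then needed to match the bounds.

{\it Notation:} $\log$ and entropy are to base $q$, and $\ln$ is the natural logarithm. We write $x^+$ for $\max(x,0)$ and $\mathbf 1$ for the all-ones vector. For a set $I$ of users, $\nu(I)=\sum_{k\in I}\nu_k$, and similarly for $R(I)$ and $r(I)$. A quantity is \emph{bounded} if it has a bound that depends only on the dimensions and the accuracy parameter.

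\section{The Relation Matrix and the Alignment Region}
For a regular instance put
\[
W=\operatorname{im}\mathbf H,\qquad N=\mathbf H(\ker\mathbf D).
\]
Then $N\subseteq W\subseteq\F^\nu$, with dimensions $\mu-\delta$ and $\mu$. The server knows that $z\in W$ and must find $z$ modulo $N$. Let $\A=[\A_1\ \cdots\ \A_K]$ be a $\kappa\times\nu$ matrix with kernel $N$, chosen as a function of $N$ alone. The block $\A_k$ has $\nu_k$ columns.

A \emph{product subspace} is a subspace $T=T_1\oplus\dots\oplus T_K$ with $T_k\subseteq\F^{\nu_k}$. We think of $T_k$ as the part that user $k$ leaves unresolved, and of $\A T$ as the resulting interference. The \emph{alignment region} is
\[
\Rg(\A)=\{R:\ R_k\ge\nu_k-\E\dim T_k\ \text{for all }k\ \text{ and }\ \E\dim\A T\le\nu-\mu,\ \text{for some random product subspace }T\}.
\]
For $\lambda\in\mathbb R_+^K$ let
\[
g(\lambda)=\max_T\Big[\sum_k\lambda_k\dim T_k-\dim\A T\Big].
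\]

\begin{lemma}\label{lem:dual}
The region $\Rg(\A)$ consists of those $R\in\mathbb R_+^K$ for which
\begin{equation}\label{eq:dual}
\sum_k\lambda_k(\nu_k-R_k)\le\nu-\mu+g(\lambda)\qquad\text{for all }\lambda\in\mathbb R^K_+ .
\end{equation}
It does not change if product subspaces over the algebraic closure of $\F$ are allowed.
\end{lemma}
\begin{IEEEproof}
The pairs $(s,u)$ such that $s_k\le\E\dim T_k$ and $u\ge\E\dim\A T$ for some random $T$ form a polyhedron. By separation, it is defined by the inequalities
\[
\sum_k\lambda_ks_k-\alpha u\le\max_T\Big[\sum_k\lambda_k\dim T_k-\alpha\dim\A T\Big],\qquad\lambda\ge0,\ \alpha\ge0 .
\]
Substitute $s_k=\nu_k-R_k$ and $u=\nu-\mu$. The inequalities with $\alpha=0$ say that $R\ge0$, and the others are (\ref{eq:dual}) after scaling.

Each $\dim T_k$ is a modular function of $T$, and $\dim\A T$ is submodular. Hence the sum of two maximizers in the definition of $g$ is a maximizer. Over the algebraic closure there is therefore a unique largest maximizer. It is invariant under the Galois group, so it is defined over $\F$. Thus $g$ is the same over both fields.
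\end{IEEEproof}

The outerbounds use the following entropy inequality. For $m=1$ it is the Brascamp--Lieb inequality for finite vector spaces; see \cite{BJ}. For general $m$ it is the finite field form of an inequality of Anantharam, Jog and Nair \cite{AJN}, studied for finite abelian groups by Lau and Nair \cite{LN}. The Appendix proves the form that we need.

\begin{lemma}\label{lem:ent}
Let $V_1,\dots,V_m$ be finite dimensional spaces over $\F$, let $L_1,\dots,L_J$ be linear maps on $V_1\oplus\dots\oplus V_m$, and let $a_i,b_j\ge0$. If $X_i\in V_i^n$ are independent and $X=(X_1,\dots,X_m)$, then
\[
\sum_ia_iH(X_i)-\sum_jb_jH(L_jX)\le n\max_{T_i\subseteq V_i}\Big[\sum_ia_i\dim T_i-\sum_jb_j\dim L_j(T_1\oplus\dots\oplus T_m)\Big].
\]
The maximum is over subspaces, and $L_j$ acts on each of the $n$ instances separately.
\end{lemma}

\section{Capacity Region for Distributed Linear Computation}
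\subsection{Outerbound}
\begin{theorem}\label{thm:outer}
Every regular instance, over every finite field, satisfies $\Cg_{\rm int}\subseteq\Rg(\A)$.
\end{theorem}
\begin{IEEEproof}
Take interactive codes with rates $R$ and vanishing error probability. Let $nh_k$ be the sum of $H(M_i\mid\omega,M_1,\dots,M_{i-1})$ over the messages of user $k$, so that $h_k\le R_k$. Given $\omega$, the transcript is a function of $z^n$. Given the past, a message of user $k$ is a function of $z_k^n$. The chain rule therefore gives
\begin{equation}\label{eq:residual}
H(z^n\mid\Pi)=n\Big(\mu-\sum_kh_k\Big),\qquad H(z_k^n\mid\Pi)\le n(\nu_k-h_k).
\end{equation}
By Fano's inequality, $H(z^n\mid\Pi,y^n)\ge H(z^n\mid\Pi)-o(n)$.

Suppose first that $\lambda\in[0,1]^K$. Let $L$ be a subspace of $N$, let $T_k$ be its projection to the $k$th block, and let $T=\bigoplus_kT_k$. Since $L\subseteq T\cap\ker\A$, we have $\dim\A T\le\sum_k\dim T_k-\dim L$. Hence
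\[
\dim L-\sum_k(1-\lambda_k)\dim T_k\le\sum_k\lambda_k\dim T_k-\dim\A T\le g(\lambda).
\]
Given $(\Pi,y^n)$, the vector $z^n$ lies in a known coset of $N^n$. Translate it into $N^n$, and apply Lemma \ref{lem:ent} with $m=1$, $V_1=N$ and the $K$ block projections. After averaging,
\[
H(z^n\mid\Pi,y^n)\le\sum_k(1-\lambda_k)H(z_k^n\mid\Pi,y^n)+ng(\lambda).
\]
Together with (\ref{eq:residual}), this yields
\[
\mu-\sum_kh_k\le\sum_k(1-\lambda_k)(\nu_k-h_k)+g(\lambda)+o(1),
\]
that is, $\sum_k\lambda_k(\nu_k-h_k)\le\nu-\mu+g(\lambda)+o(1)$. Since $h_k\le R_k$, we obtain (\ref{eq:dual}).

For general $\lambda\ge0$ put $\lambda_k'=\min(\lambda_k,1)$. If $\lambda'_k=1$, enlarging $T_k$ to $\F^{\nu_k}$ cannot decrease the objective in $g(\lambda')$. Therefore
\[
g(\lambda)\ge g(\lambda')+\sum_k(\lambda_k-\lambda'_k)\nu_k .
\]
As $R\ge0$, inequality (\ref{eq:dual}) for $\lambda'$ implies it for $\lambda$. Lemma \ref{lem:dual} now gives $R\in\Rg(\A)$, and this region is closed.
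\end{IEEEproof}

\subsection{Innerbound}
The next lemma replaces a random product subspace by one product \emph{set} with nearly the same dimensions. It uses monomials as in \cite{CJ,MOMK}, and it builds a large set from scaled copies of a small one, as is done for real channels in \cite{WSV,SB}. The coefficients may satisfy arbitrary algebraic relations. This matters because the subspaces to be used are themselves functions of $\A$. We allow several matrices for the sake of Section \ref{sec:many}.

\begin{lemma}\label{lem:align}
Fix $\nu_1,\dots,\nu_K$, an integer $J$ and $\eta\in(0,1)$. The following holds for all sufficiently large $q$. Let $\A^{[1]},\dots,\A^{[J]}$ be any matrices over $\F$ with $\nu$ columns, and let $T$ be any random product subspace. Then there is a set $S=S_1\times\dots\times S_K$, with $S_k\subseteq\F^{\nu_k}$, such that for all $k$ and $j$,
\begin{align}
\log|S_k|&\ge\E\dim T_k-3\nu\eta,\label{eq:large}\\
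\log|\A^{[j]}(S-S)|&\le(1-\eta)\,\E\dim\A^{[j]}T.\label{eq:small}
\end{align}
\end{lemma}
\begin{IEEEproof}
Merge the values of $T$ for which all the numbers $\dim T_k$ and $\dim\A^{[j]}T$ agree. We may then assume that $T$ takes values $T^v$ with probabilities $\pi_v$, where $v$ ranges over at most $M=(\nu+1)^{K+J}$ indices. Let the columns of $\mathbf V_k^v$ be a basis of $T_k^v$, and let $\mathbf V^v$ be the block diagonal matrix with these blocks. Take rank factorizations
\[
\A^{[j]}\mathbf V^v=\mathbf B^{jv}\mathbf C^{jv},
\]
where $\mathbf B^{jv}$ has $\dim\A^{[j]}T^v$ columns. List the entries of all the matrices $\mathbf C^{jv}$ as $t_1,\dots,t_m$, with $m\le MJ\nu^2$.

\emph{A small alphabet.} For $i\ge0$, let $E_i\subseteq\F$ be the set of values at $(t_1,\dots,t_m)$ of the integer polynomials of degree at most $i$ whose coefficients have absolute value at most $(2\nu)^i$. Then $E_i-E_i\subseteq E_{i+1}$. Each $\mathbf C^{jv}$ has at most $\nu$ columns, so it maps vectors with entries in $E_i-E_i$ to vectors with entries in $E_{i+1}$. Also
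\[
\ln2\le\ln|E_i|\le(i+1)^m\ln\big(2(2\nu)^i+1\big).
\]
The right side grows polynomially in $i$. Thus $\ln|E_i|$ cannot grow by a factor of $1+\eta$ at every step, and some bounded $i$ satisfies
\[
\ln|E_{i+1}|\le(1+\eta)\ln|E_i| .
\]
Fix this $i$ and write $E=E_i$ and $E^+=E_{i+1}$. Both sets have bounded size.

\emph{Layers.} For each $v$ take $\ell_v=\lfloor(1-\eta)\pi_v/\log|E^+|\rfloor$ layers. Number all the layers $s=1,\dots,\ell$, and let $v(s)$ be the index to which layer $s$ belongs. Note that $|E^+|^\ell\le q^{1-\eta}$. For scalars $\beta_1,\dots,\beta_\ell\in\F$, common to all users, define
\begin{equation}\label{eq:S}
S_k=\Big\{\sum_{s=1}^\ell\beta_s\mathbf V_k^{v(s)}e_s:\ \text{each vector }e_s\text{ has entries in }E\Big\}.
\end{equation}
Every element of $\A^{[j]}(S-S)$ has the form $\sum_s\beta_s\mathbf B^{jv(s)}f_s$, where each $f_s$ has entries in $E^+$. Therefore
\[
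\log|\A^{[j]}(S-S)|\le\log|E^+|\sum_v\ell_v\dim\A^{[j]}T^v ,
\]
which gives (\ref{eq:small}) for every choice of the scalars.

\emph{Separation of the layers.} Choose the $\beta_s$ independently and uniformly. If two expressions in (\ref{eq:S}) have the same value, then
\begin{equation}\label{eq:collision}
\sum_s\beta_s\mathbf V_k^{v(s)}d_s=0
\end{equation}
for some vectors $d_s$ with entries in $E^+$, not all zero. Let $X$ be the set of all vectors $\mathbf V_k^vd$, where $v$ is arbitrary and $d$ has entries in $E^+$. Its size is at most $M|E^+|^\nu$, which is bounded.

Classify the nonzero sequences $(d_s)$ by the span $L$ of the vectors $\mathbf V_k^{v(s)}d_s$. There are at most $|X|^b$ possible spans of dimension $b\ge1$. Given $L$, each $d_s$ lies in a fixed subspace of dimension at most $b$, because $\mathbf V_k^{v(s)}$ is injective. It is then determined by a fixed set of at most $b$ of its coordinates. So at most $|E^+|^{b\ell}\le q^{(1-\eta)b}$ sequences have span $L$. For each of them the left side of (\ref{eq:collision}) is uniform on $L$, and it vanishes with probability $q^{-b}$. The probability of any coincidence for user $k$ is thus at most
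\[
\sum_{b\ge1}\big(|X|q^{-\eta}\big)^b ,
\]
which is less than $1/K$ for large $q$. Hence some choice of the scalars gives no coincidence for any user. For that choice,
\[
\log|S_k|=\log|E|\sum_v\ell_v\dim T_k^v\ge\frac{1-\eta}{1+\eta}\,\E\dim T_k-M\nu\log|E| .
\]
The fraction is at least $1-2\eta$. The last term is at most $\eta$ for large $q$, since logarithms are to base $q$. This proves (\ref{eq:large}).
\end{IEEEproof}

\begin{theorem}\label{thm:inner}
Let $0<\epsilon<1$ and $\eta=\epsilon/(12\nu)$. Fix any subspace $N\subseteq\F^\nu$ of dimension $\mu-\delta$, and let $W$ be uniform among the $\mu$-dimensional subspaces that contain $N$. Then $\Rg(\A)+\epsilon\mathbf 1\subseteq\Cg_0$ with probability $1-O(q^{-\eta})$, uniformly in $N$.
\end{theorem}
\begin{IEEEproof}
First fix one point $R\in\Rg(\A)$, and a random product subspace $T$ that witnesses it. Apply Lemma \ref{lem:align} to $\A$ and $T$. The resulting set $S$ does not depend on $W$.

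More than $(q^{\nu_k}/|S_k|)\ln q^{\nu_k}$ independent uniform translates of $S_k$ cover $\F^{\nu_k}$ with positive probability, by the union bound. Fix a smallest cover by translates. User $k$ sends the index of a translate that contains $z_k$. For large $q$, its rate is at most
\[
\nu_k-\log|S_k|+o(1)\le R_k+3\nu\eta+o(1)\le R_k+\epsilon/2 .
\]

If $z,z'\in W$ produce the same messages, then $z-z'\in(S-S)\cap W$. Suppose that
\begin{equation}\label{eq:decode}
\A(S-S)\cap\A W=\{0\}.
\end{equation}
Then $z-z'\in\ker\A=N$, so $z$ and $z'$ have the same demand, and the server decodes without error.

The space $\A W$ is a uniform $\delta$-dimensional subspace of $\F^\kappa$. It contains a given nonzero vector with probability at most $q^{\delta-\kappa}=q^{-(\nu-\mu)}$. By (\ref{eq:small}),
\[
|\A(S-S)|\le q^{(1-\eta)(\nu-\mu)} .
\]
If $\nu=\mu$, this set is $\{0\}$ and (\ref{eq:decode}) always holds. Otherwise (\ref{eq:decode}) fails with probability at most $q^{-\eta(\nu-\mu)}\le q^{-\eta}$.

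Apply this argument to each of the boundedly many points of $\Rg(\A)\cap[0,\nu+1]^K$ whose coordinates are multiples of $\epsilon/2$. Any $R\in\Rg(\A)$ becomes such a point when we replace each $R_k$ by $\min(R_k,\nu_k)$ and round up. A union bound finishes the proof.
\end{IEEEproof}

\subsection{The Generic Region}
It remains to evaluate $\Rg(\A)$ for a random $N$. We use Schubert calculus, which was applied to the feasibility of spatial alignment in \cite{BCT}.

Let $\A$ be any $\kappa\times\nu$ matrix over an algebraically closed field. We say that $\A$ \emph{has} the type $(r;\rho)$ if there is a $\rho$-dimensional space $P$ of row vectors such that
\begin{equation}\label{eq:P}
\dim P\A_k\le r_k\qquad\text{for all }k .
\end{equation}
By taking annihilators, this is equivalent to the existence of a product subspace with $\dim T_k=\nu_k-r_k$ and $\dim\A T\le\kappa-\rho$.

\begin{lemma}\label{lem:schubert}
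Over an algebraically closed field, every $\A$ has all the admissible types, and a general $\A$ has no others. A uniform matrix over $\F$ has only admissible types, over the algebraic closure, with probability $1-O(1/q)$.
\end{lemma}
\begin{IEEEproof}
Fix a type. The Grassmannian is proper over $\mathbb Z$. Hence the matrices that have this type are the common zeros of a finite list of integer polynomials, and the list is the same for every field.

Suppose that each block $\A_k$ has full rank, so that its left kernel has codimension $\min(\nu_k,\kappa)$. The $k$th condition in (\ref{eq:P}) says that $P$ meets this kernel in dimension at least $\rho-r_k$. It defines a Schubert variety of class $\sigma_k$, or the empty set if $\sigma_k=0$. Products of Schubert classes do not depend on the field \cite[Ch.~14]{Fulton}.

If $\sigma_1\cdots\sigma_K\ne0$, the $K$ varieties intersect. The type then occurs on a dense closed set of matrices, that is, for all matrices. If the product is zero, multiply each block on the left by its own general invertible matrix. By Kleiman's theorem \cite{Kleiman}, general translates intersect in the expected dimension or not at all, in every characteristic. A nonempty intersection of the expected dimension has nonzero class, so the intersection is empty.

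Thus, for a type that is not admissible and for each characteristic, some polynomial in the list is not identically zero. Its degree is bounded, so it vanishes at a uniform matrix over $\F$ with probability $O(1/q)$. There are boundedly many types.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Condition on regularity. The law of the pair $N\subseteq W$ is invariant under $GL_\nu(\F)$, so the pair is uniform among all pairs with these dimensions. Theorem \ref{thm:outer}, and Theorem \ref{thm:inner} applied conditionally on $N$, give the required inclusions with $\Rg(\A)$ in place of $\Rg^\star$.

The space $N$ is distributed as the kernel of a uniform $\kappa\times\nu$ matrix conditioned on full rank. By Lemma \ref{lem:schubert}, with probability $1-O(1/q)$ the types of $\A$ are exactly the admissible ones. Since $\nu-\mu=\kappa-\delta$, the second part of Lemma \ref{lem:dual} then gives $\Rg(\A)=\Rg^\star$.
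\end{IEEEproof}

{\it Example:} Let $(\nu_1,\dots,\nu_5)=(2,1,1,1,1)$, $\mu=4$ and $\delta=1$, so that $\kappa=3$. In the projective plane, the left kernels of the blocks are one point and four lines in general position. The useful choices of $P$ are the given point, the intersection of two of the lines, a line through the given point, one of the four lines, and the whole plane. The corresponding vectors $r/\rho$ are
\[
(0,1,1,1,1),\quad(1,0,0,1,1),\quad\big(\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12\big),\quad\big(1,0,\tfrac12,\tfrac12,\tfrac12\big),\quad\big(\tfrac23,\tfrac13,\tfrac13,\tfrac13,\tfrac13\big),
\]
up to permutations of the last four users. The region $\Rg^\star$ consists of the points that dominate a convex combination of these vectors. The minimum total rate is $2$, while an $\F$-linear code for one instance needs $3$.

\section{Total Rate for Distributed Linear Computation}
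Let $R^\star_\Sigma=\min\{R_1+\dots+R_K:R\in\Rg^\star\}$. Admissibility does not depend on the field, so we may compute $R^\star_\Sigma$ over $\mathbb C$.

The maps $x\mapsto x\A_k$ form a representation of the star quiver with dimension vector $d=(\nu_1,\dots,\nu_K;\kappa)$. The types of $\A$ are the dimension vectors of its subrepresentations. We use two known facts.
\begin{enumerate}
\item A general representation of dimension $d$ is a direct sum of representations with fixed dimension vectors $d_i=(\nu_{i1},\dots,\nu_{iK};\kappa_i)$, each of which is a Schur root \cite{Kac}. This \emph{canonical decomposition} is computed from $d$ by the algorithm in \cite{DW}.
\item If $d_i$ is a Schur root, then the dimension vector $e$ of any subrepresentation of a general representation of dimension $d_i$ satisfies $\langle e,d_i\rangle\ge\langle d_i,e\rangle$, where $\langle\cdot,\cdot\rangle$ is the Euler form \cite[Theorem 6.1]{Schofield}. For our quiver and $e=(r;\rho)$, this reads
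\begin{equation}\label{eq:stable}
\kappa_i\sum_kr_k\ge\rho\sum_k\nu_{ik}.
\end{equation}
\end{enumerate}

\begin{theorem}\label{thm:sum}
For each summand with $\kappa_i>0$, let $c_i=\sum_k\nu_{ik}/\kappa_i$. Then
\[
R_\Sigma^\star=\min\Big\{\sum_ic_ix_i:\ 0\le x_i\le\kappa_i,\ \sum_ix_i=\delta\Big\},
\]
where $i$ ranges over these summands.
\end{theorem}
\begin{IEEEproof}
The sum of any subfamily of the $d_i$ is a type of a general representation, and is therefore admissible. Given feasible $x_i$, include summand $i$ with probability $x_i/\kappa_i$. The resulting random type has $\E\rho=\delta$ and $\E\sum_kr_k=\sum_ic_ix_i$.

For the other direction, take a general representation $V_i$ of each dimension $d_i$. By Lemma \ref{lem:schubert}, any admissible type $(r;\rho)$ is the dimension vector of a subrepresentation of $\bigoplus_iV_i$. Intersect this subrepresentation with the partial sums $V_1\oplus\dots\oplus V_i$. The successive quotients are subrepresentations of the $V_i$. By (\ref{eq:stable}), we get $\rho=\sum_i\rho_i$ with $0\le\rho_i\le\kappa_i$ and $\sum_kr_k\ge\sum_ic_i\rho_i$. For a random admissible type with $\E\rho\ge\delta$, take $x_i=\E\rho_i$ and decrease these numbers until their sum is $\delta$.
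\end{IEEEproof}

The demand is thus assigned to the summands in increasing order of $c_i$. This extends the rule of \cite{SunGeneric}, in which the sparser of two components is used first. When no observation is too large, the decomposition need not be computed.

\begin{theorem}\label{thm:closed}
If $\nu\max_k\nu_k\le\kappa(\mu-\delta)$, then
\[
R_\Sigma^\star=\frac{\delta\nu}{\kappa}=\frac{\delta\nu}{\nu-\mu+\delta},
\]
and the minimum is attained at $R_k=\delta\nu_k/\kappa$.
\end{theorem}
\begin{IEEEproof}
Using the type $(\nu_1,\dots,\nu_K;\kappa)$ with probability $\delta/\kappa$, and the zero type otherwise, gives the stated point. For optimality it suffices to show that every admissible type has $\sum_kr_k\ge\rho\nu/\kappa$.

The hypothesis implies $\nu_k\le\kappa$ and $\mu>\delta$. We may assume that $r_k\le\rho$, since reducing $r_k$ to $\rho$ does not change $\sigma_k$. A nonzero product of Schubert classes has degree at most the dimension of the Grassmannian, so
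\[
\sum_k(\rho-r_k)(\nu_k-r_k)\le\rho(\kappa-\rho).
\]
Put $p_k=r_k/\nu_k$ and $p=\sum_kr_k/\nu$. Rearranging, and using the concavity of $x(1-x)$, we find
\[
\rho(\mu-\delta+\rho-\nu p)\le\sum_k\nu_k^2p_k(1-p_k)\le\big(\max_k\nu_k\big)\nu p(1-p)\le\kappa(\mu-\delta)p(1-p).
\]
Suppose that $\rho>\kappa p$. Then $p<1$, and $\mu-\delta+\rho-\nu p>(\mu-\delta)(1-p)>0$. The left side would exceed the right side. Hence $\rho\le\kappa p$, as required.
\end{IEEEproof}

\section{Comparison with the Cut-Set Bound}
For a set $I$ of users put $\rho_I=(\kappa-\nu(I))^+$. Generically, the entropy of $y$ given the observations outside $I$ is $(\delta-\rho_I)^+$. The cut-set region is therefore
\[
\Rg_{\rm cut}=\{R\in\mathbb R_+^K:\ R(I)+\rho_I\ge\delta\ \text{ for all }I\}.
\]
The proof below uses the primal-dual argument of Carnes and Shmoys for knapsack covering \cite{CS}.

\begin{theorem}\label{thm:cut}
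For all dimensions, $2\,\Rg_{\rm cut}\subseteq\Rg^\star\subseteq\Rg_{\rm cut}$. No smaller constant can replace $2$ for all dimensions.
\end{theorem}
\begin{IEEEproof}
For a general $\A$, the blocks indexed by $I$ have a common left kernel of dimension $\rho_I$. By (\ref{eq:P}), every admissible type has $\rho\le r(I)+\rho_I$. This gives the second inclusion.

For every $\A$, that common kernel contains a space $P$ of dimension $\rho_I$. Hence the following type, which we call the type of $I$, is admissible:
\[
\rho=\rho_I,\qquad r_k=0\ \ (k\in I),\qquad r_k=\min(\nu_k,\rho_I)\ \ (k\notin I).
\]
Let $R\in\Rg_{\rm cut}$. We grow a set $I(x)$ in continuous time $x$, starting from the empty set. Each user $k\notin I(x)$ spends a budget of $2R_k$ at speed $\min(\nu_k,\rho_{I(x)})$, and joins the set when its budget is exhausted. Users join one at a time, with ties broken arbitrarily. We stop as soon as $\rho_{I(x)}=0$ or $x=1$. Let $\tau$ be the stopping time and $I$ the final set.

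Choose $x$ uniformly in $[0,1]$. Use the type of $I(x)$ if $x<\tau$, and the zero type otherwise. Then $\E r_k\le2R_k$ for all $k$, and
\[
\E\rho=\int_0^\tau\rho_{I(x)}\,dx,\qquad 2R(I)=\int_0^\tau\sum_{k\in I\setminus I(x)}\min(\nu_k,\rho_{I(x)})\,dx .
\]
If $\rho_I>0$, then $\tau=1$ and the last integrand is at most $\rho_{I(x)}-\rho_I$. So $R(I)\le\E\rho-\rho_I$. If $\rho_I=0$, the last user to join contributes at most $\rho_{I(x)}$ to the integrand. The other users in $I\setminus I(x)$ together contribute less than $\rho_{I(x)}$, because the process had not yet stopped when they had all joined. So $R(I)\le\E\rho$. In both cases $\E\rho\ge R(I)+\rho_I\ge\delta$, and $2R\in\Rg^\star$.

For sharpness, take $K\ge2$, $\nu_k=K-1$, $\mu=(K-1)^2$ and $\delta=1$, so that $\kappa=K$. Then $\frac12\mathbf 1\in\Rg_{\rm cut}$, with total rate $K/2$. The left kernels of general blocks are $K$ independent lines, and a space $P$ of dimension $\rho$ contains at most $\rho$ of them. Thus every admissible type has $\sum_kr_k\ge(K-1)\rho$, and $R_\Sigma^\star\ge K-1$. The ratio of $K-1$ to $K/2$ tends to $2$.
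\end{IEEEproof}

\section{Several Servers with Side Information}\label{sec:many}
In this section the observations $z_k\in\F^{\nu_k}$ are independent and uniform, and there are $J$ servers. Server $j$ is concerned with a set $I_j$ of users. It knows $\mathbf G^{[j]}z$ and wants $\mathbf D^{[j]}z$. These matrices have $\gamma_j$ and $\delta_j$ rows, with $\gamma_j+\delta_j\le\nu(I_j)$, and their blocks outside $I_j$ are zero. With a single user this is the broadcast model of \cite{YJ}.

In the definition of $\Cg_{\rm int}$ we let every server see the whole transcript. In the definition of $\Cg_0$, server $j$ sees only the messages from $I_j$. Let $\A^{[j]}$ be the matrix obtained by stacking $\mathbf G^{[j]}$ and $\mathbf D^{[j]}$, and define
\[
\Rg=\{R:\ R_k\ge\nu_k-\E\dim T_k\ \text{ and }\ \E\dim\A^{[j]}T\le\gamma_j\ \text{ for all }k,j,\ \text{for some random product subspace }T\}.
\]

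\begin{theorem}\label{thm:many}
Every instance satisfies $\Cg_{\rm int}\subseteq\Rg$. If the entries in the blocks indexed by the sets $I_j$ are independent and uniform, then for every $\epsilon>0$ we have $\Rg+\epsilon\mathbf 1\subseteq\Cg_0$ with probability tending to one as $q\to\infty$.
\end{theorem}
\begin{IEEEproof}
(Converse) Given the past, each message depends on the observations of one user. By induction, the $z_k^n$ remain independent given any initial part of the transcript. Only user $k$'s own messages reduce the conditional entropy of $z_k^n$, so
\[
H(z_k^n\mid\Pi)\ge n(\nu_k-R_k).
\]
Fano's inequality at server $j$ gives $H(\A^{[j]}z^n\mid\Pi)\le n\gamma_j+o(n)$. Apply Lemma \ref{lem:ent} with $m=K$, conditionally on $\Pi$, and let $n\to\infty$. For all $\lambda_k,\alpha_j\ge0$,
\[
\sum_k\lambda_k(\nu_k-R_k)-\sum_j\alpha_j\gamma_j\le\max_T\Big[\sum_k\lambda_k\dim T_k-\sum_j\alpha_j\dim\A^{[j]}T\Big].
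\]
Separation, as in Lemma \ref{lem:dual}, gives $R\in\Rg$.

(Achievability) With probability $1-O(1/q)$, every $\A^{[j]}$ has full row rank. Condition on this event and on the kernels $N_j=\ker\A^{[j]}$. The region $\Rg$ depends only on these kernels. Fix $R\in\Rg$ and a witness $T$, and apply Lemma \ref{lem:align} to the quotient maps $\F^\nu\to\F^\nu/N_j$. The users encode as in the proof of Theorem \ref{thm:inner}.

Suppose that two inputs give server $j$ the same messages and the same side information. Take their difference and set its blocks outside $I_j$ to zero, which does not change it modulo $N_j$. The result lies in $(S-S)\cap\ker\mathbf G^{[j]}$. So server $j$ decodes without error if the image of $S-S$ in $\F^\nu/N_j$ meets $\ker\mathbf G^{[j]}/N_j$ only in zero. The image has at most $q^{(1-\eta)\gamma_j}$ elements, and $\ker\mathbf G^{[j]}/N_j$ is a uniform subspace of codimension $\gamma_j$. The failure probability is therefore at most $q^{-\eta}$, and it is zero if $\gamma_j=0$. A union bound over the servers and over a bounded grid of rates completes the proof, as in Theorem \ref{thm:inner}.
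\end{IEEEproof}

\section{Conclusion}
We have found the generic capacity region of distributed linear computation for any number of users and all dimensions. It is obtained by listing the alignments that subspaces can realize and taking averages. An entropy inequality shows that no code, interactive or not, does better than such an average. A layered alphabet shows that every such average can be approached within a single instance of the data.

The outerbound holds for every regular instance. The innerbound holds for every kernel $N$, and uses randomness only in the choice of the data space $W$ containing it. Our results do not determine the capacity when $W$ is specially related to $N$, as it can be in the cross-ratio examples of \cite{SunFour}. They also do not determine how large the field must be for a prescribed gap $\epsilon$. The construction given here requires very large fields.

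\section*{Appendix: Proof of Lemma \ref{lem:ent}}
We use the doubling method of \cite{GN,AJN}. Let $\Phi(X)$ denote the left side of the inequality, and suppose first that $n=1$. By compactness, $\Phi$ attains its maximum over product distributions at some $X$. Let $X'$ be an independent copy, and put $U=X-X'$. The components of $U$ are independent, and so are the components of $X$ given $U=u$. By the chain rule,
\begin{align*}
2H(X_i)&=H(U_i)+H(X_i\mid U),\\
2H(L_jX)&=H(L_jU)+H(L_jX\mid L_jU)\ \ge\ H(L_jU)+H(L_jX\mid U).
\end{align*}
Therefore
\[
2\Phi(X)\le\Phi(U)+\sum_u\Pr(U=u)\,\Phi(X\mid U=u).
\]
Neither term on the right exceeds $\Phi(X)$, so $U$ is also a maximizer.

The law of $U_i$ is symmetric and has positive mass at zero. Repeating the step shows that the $2^t$-fold convolutions of these laws form a maximizer for every $t$. They converge to the uniform distributions on the additive subgroups $T_i$ generated by the supports of the $U_i$. Thus the maximum of $\Phi$ equals the maximum of
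\[
\sum_ia_i\log|T_i|-\sum_jb_j\log|L_jT|
\]
over products $T=T_1\oplus\dots\oplus T_m$ of additive subgroups.

For two such products $T$ and $T'$,
\[
|T_i+T_i'|\,|T_i\cap T_i'|=|T_i|\,|T_i'|,\qquad|L_j(T+T')|\,|L_j(T\cap T')|\le|L_jT|\,|L_jT'| .
\]
Hence the sum of two maximizers is a maximizer. If $T$ is a maximizer, so is $cT$ for every nonzero $c\in\F$. Then $\sum_{c\ne0}cT$ is a maximizer whose factors are $\F$-subspaces. This proves the lemma for $n=1$.

For general $n$, let $X(t)$ be the $t$th instance and $X(<t)$ the earlier ones. Given $X(<t)$, the components of $X(t)$ are independent. Moreover,
\[
H(X_i)=\sum_{t=1}^nH\big(X_i(t)\mid X(<t)\big),\qquad H(L_jX)\ge\sum_{t=1}^nH\big(L_jX(t)\mid X(<t)\big).
\]
Apply the case $n=1$ to each conditional distribution, average, and sum over $t$. \hfill$\blacksquare$

\end{document}
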